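\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\SSP}{{\rm SSP}}
\newcommand{\VSP}{{\rm VSP}}
\newcommand{\VNSP}{{\rm VNSP}}
\newcommand{\bd}{\partial_{alg}{\rm SSP}(f)}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Ap}{Ap}
\title{\textbf{Real Polar Simplices and Their Algebraic Boundaries}}
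\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We study the algebraic boundary of the space of real Waring decompositions of an indefinite quadric in $n$ variables, inside the variety of its smoothable apolar schemes. For $n=4$, Micha{\l}ek and Moon showed that this boundary is irreducible and equals the locus of nonreduced schemes. We prove that their statement holds exactly for $3\le n\le 15$. The boundary remains irreducible for $n\le17$, and for all $n$ when the Witt index is at most four. It is reducible when the index is at least $361$, and the number of its divisorial components is unbounded.
\end{abstract}

\section{Introduction}
Let $f\in S^2(V^*)$ be a real, nondegenerate, indefinite quadric in $n\ge3$ variables. If its signature is $(n_+,n_-)$, its \emph{index} is $w=\min(n_+,n_-)\geq 1$. A \emph{polar simplex} of $f$ is a set $\{[\ell_1],\dots,[\ell_n]\}\subset\PP(V^*)$ such that
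$$f=\lambda_1\ell_1^2+\dots+\lambda_n\ell_n^2.$$
The Variety of Sums of Powers $\VSP(f)$ is the closure of the complex polar simplices in the Hilbert scheme \cite{RS}. The Space of Sums of Powers $\SSP(f)$ consists of the simplices with real vertices \cite{MMSV}.

Jelisiejew, Ranestad and Schreyer \cite{JRS} discovered that for $n\ge4$ a limit of polar simplices need not be apolar to $f$. We work in the open subset $X\subset\VSP(f)$ of apolar schemes, which are the ones that span $\PP(V^*)$. The affine patches used for the computations in \cite{MM} lie in $X$. Let $\VNSP(f)\subset X$ be the locus of nonreduced schemes. A \emph{boundary point} is a point of the Euclidean closure of $\SSP(f)$ in $X(\RR)$ that is not interior to this closure. The \emph{algebraic boundary} $\bd\subset X$ is the Zariski closure of the set of boundary points.

We consider the following questions:
\begin{enumerate}
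\itemsep0em
\item Does $\bd$ equal $\VNSP(f)$?
\item Is $\bd$ irreducible?
\item What are its singularities?
\end{enumerate}

Ternary quadrics were treated in \cite[Section 2]{MMSV}. For quaternary quadrics, Micha{\l}ek and Moon answered the first two questions positively and described the singular strata \cite[Theorem 2.11]{MM}. They also obtained irreducibility for quinary quadrics \cite[Proposition 2.15]{MM}. Both proofs use computer algebra. In \cite[Remark 2.13]{MM} they ask whether a positive dimensional boundary can ever be reducible, for a generic form of any degree, and they expect that it can.

Our main result is Theorem \ref{th:main}. It settles the first question for all $n$ and all signatures: the answer is positive if and only if $n\le15$. In this range we also find the singular locus. For $n\geq16$ the locus $\VNSP(f)$ contains another divisor, coming from algebras with Hilbert function $(1,7,7,1)$. We show that a real simplex stays real when it crosses this divisor. Thus reducibility of $\VNSP(f)$ does not answer the question of Micha{\l}ek and Moon. In fact $\bd$ is irreducible whenever $n\le17$ or $w\le4$.

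Nevertheless their expectation is correct. For every prime $q$ with $19\le q\le\sqrt w$ we construct a divisor along which $2q^2$ real vertices collide, and across which all of them become nonreal. We do not know where reducibility begins. Our results place the least such $n$ between $18$ and $722$, and the least such $w$ between $5$ and $361$. Reducibility passes from $X$ to the whole of $\VSP(f)$, and so does irreducibility for $w=1$. For $w\geq2$ we make no claim about nonapolar limits.

The divisor of $(1,7,7,1)$ algebras comes from the smoothability theorem of Bertone, Cioffi and Roggero \cite{BCR}. We study it by the Bia{\l}ynicki-Birula method, in the spirit of \cite{Je}. The construction for large index starts from the idealization of a level algebra, as in Stanley's nonunimodal example \cite{Sta}.

The Appendix contains two calculations, both done by hand:
\begin{itemize}
\itemsep0em
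\item a dimension bound for local Gorenstein algebras of length at most $17$, which continues the estimates for smaller length in \cite[Appendix]{BJJM} and \cite{JK},
\item two rank conditions for general points, checked on a parabola over a finite field.
\end{itemize}

\section{Boundaries for Quadrics}
Let $Z=\Spec A$ be a point of $X$. A trivialization of $\mathcal O_Z(1)$ identifies $V$ with $A$, and $f$ with a form $(a,b)\mapsto\lambda(ab)$, where $\lambda\in A^*$. Conversely, every smoothable algebra of length $n$ with such a nondegenerate form gives a point of $X$. The point can be taken real if $A$ and $\lambda$ are real and the signature is that of $f$.

By \cite[Section 2]{JRS} the map from $X$ to the stack of smoothable Gorenstein algebras is smooth. The same holds for the smoothable Gorenstein locus of $\Hilb_n(\AAA^e)$. Hence codimensions, closure relations and real deformations can be studied in any of these spaces, and we use the same symbols for corresponding loci. Recall also that a finite scheme is smoothable if and only if its connected components are.

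\begin{definition}
For a partition $\nu$ of $n$, let $\fY_\nu\subset X$ be the closure of the set of schemes isomorphic to $\bigsqcup_i\Spec\CC[x]/(x^{\nu_i})$. We omit parts equal to one and put $\fY=\fY_2$.

For a constructible class $\mathcal C$ of algebras of length $n$ and embedding dimension at most $e$, let
$$\sigma(\mathcal C)=\dim\{Z\in\Hilb_n(\AAA^e):\mathcal O(Z)\in\mathcal C\}-ne.$$
\end{definition}
The number $\sigma$ is independent of $e$ and additive under products of algebras. For smoothable Gorenstein classes it is minus the codimension in $X$. In particular $\fY_\nu$ has codimension $\sum(\nu_i-1)$.

We let polynomials act by differentiation on power series $g$ in dual variables. The apolar algebra $\Ap(g)$ is the quotient by the annihilator of $g$, which is the kernel of the form $(\phi,\psi)\mapsto(\phi\psi g)(0)$. Suppose $g_t\to g$ coefficientwise and $\dim\Ap(g_t)\le\dim\Ap(g)<\infty$. By semicontinuity of rank the lengths agree for small $t$, and the schemes converge in the Hilbert scheme.

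Let $(A,\fm)$ be a local Gorenstein algebra with Hilbert function $h=(1,e,h_2,\dots,h_s)$, where $s\ge2$. We use the following facts from \cite{Ia} and \cite[Sections 2--4]{CJN}. There is a decomposition $h=\Delta_0+\dots+\Delta_{s-2}$ with $\Delta_a(i)=\Delta_a(s-a-i)\geq0$. Its partial sums are Hilbert functions of graded algebras, and $\Delta_0$ is that of a graded Gorenstein algebra. Put $k_d=\sum_{a\le s-d}\Delta_a(1)$. Then $A\simeq\Ap(g)$ for a polynomial $g=\sum_{d\le s}g_d$ in \emph{standard form}, meaning that $g_d\in\CC[x_1,\dots,x_{k_d}]_d$. If $s\geq3$, one may even take
\begin{equation}\label{eq:squares}
g=g'(x_1,\dots,x_{k_3})+x_{k_3+1}^2+\dots+x_e^2 .
\end{equation}
Here $e-k_3$ is the dimension of the image of $(0:\fm^2)$ in $\fm/\fm^2$.

The next proposition is proved in Appendix \ref{app:dim}.
\begin{proposition}\label{prop:dim}
The local Gorenstein algebras with a fixed Hilbert function of length between $2$ and $17$ have $\sigma\le-3$, with four exceptions. For $(1,1)$ and $(1,7,7,1)$ we have $\sigma=-1$. For $(1,1,1)$ and $(1,7,7,1,1)$ we have $\sigma\le-2$.
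\end{proposition}

By \cite[Section 3]{BCR}, all local Gorenstein algebras with Hilbert function $(1,7,7,1)$ are smoothable, and a general one is a smooth point of $\Hilb_{16}(\AAA^7)$. They form an irreducible family of dimension $120-16+7=111$. For $n\ge16$ let $\fZ\subset X$ be the closure of the disjoint unions of such a scheme with $n-16$ reduced points. It is a divisor.

\begin{theorem}\label{th:main}
Let $f$ be a nondegenerate real quadric in $n\ge3$ variables, of index $w\ge1$.
\begin{enumerate}
\itemsep0em
\item We have $\bd=\VNSP(f)$ if and only if $n\le15$. In this range both equal the irreducible divisor $\fY$, whose singular locus is $\fY_3\cup\fY_{2,2}$.
\item If $n\le17$ or $w\le4$, then $\bd=\fY$. If $w=1$, the Euclidean closure of $\SSP(f)$ in $\VSP(f)$ is contained in $X$.
\item For every prime $q$ with $19\le q\le\sqrt w$, the boundary $\bd$ contains, besides $\fY$, a divisor whose general point is the union of a local scheme of length $2q^2$ and reduced points. In particular $\bd$ is reducible for $w\ge361$, and the number of its divisorial components tends to infinity with $w$.
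\item For all $n$, the variety $\fY_\nu$ is irreducible if $\nu$ has an odd part, counting parts equal to one. Otherwise it has two components. If $f$ is rational, their field of definition is $\QQ\big(\sqrt{(-1)^{n/2}\det f}\big)$.
\end{enumerate}
\end{theorem}
Statement 4 is elementary. It explains the splitting of $\fY_{2,2}$ and $\fY_4$ observed in \cite{MM}. The proof of the theorem occupies the rest of this section.

\subsection{At Most Fifteen Variables}\label{sec:15}
We begin with statement 4. Two nondegenerate functionals on $A$ differ by a unit, and over $\CC$ every unit is a square. So isomorphic schemes in $X$ form one orbit of $O(f)$. If $\nu_i$ is odd, multiplication by $-1$ on the $i$-th factor is an isometry of determinant $-1$ that fixes the scheme. The orbit is then an $SO(f)$-orbit, hence irreducible. If all parts are even, the ideal $\prod_i(x^{\nu_i/2})$ is a maximal isotropic subspace of $V$ determined by the scheme. There are then two $SO(f)$-orbits, corresponding to the two families of such subspaces. These families have the stated field of definition.

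Next, for every $n$ we have
\begin{equation}\label{eq:between}
\fY\subset\bd\subset\VNSP(f).
\end{equation}
The second inclusion holds because the number of real points is locally constant on real reduced schemes. For the first, $\RR[x]/(x^2)\times\RR^{n-2}$ carries forms of every indefinite signature. The deformation $x^2=t$ shows that it gives a boundary point. The real orbit of this point is Zariski dense in $\fY$.

The locus $\VNSP(f)$ is cut out by the discriminant, so it has pure codimension one. By Proposition \ref{prop:dim} and the additivity of $\sigma$,
\begin{equation}\label{eq:VNSP}
\VNSP(f)=\fY\ \text{ for }n\le15,\qquad\VNSP(f)=\fY\cup\fZ\ \text{ for }n=16,17.
\end{equation}

Let $n\le15$. Then \eqref{eq:between} consists of equalities. The open orbit in $\fY$ has a one dimensional stabilizer, which contains the torus rescaling the double point. By Matsushima's criterion this orbit is affine, so its complement in $\fY$ has pure codimension one. By Proposition \ref{prop:dim} the complement is $\fY_3\cup\fY_{2,2}$. At general points of these two loci, transversal slices of $\fY$ are a cusp and a node. This proves statement 1 for $n\le15$.

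\subsection{Small Index}
Let $w\le4$, and let $(A,\fm)$ be a nonreduced local factor of a boundary point. Its residue field is $\RR$. We show that $A\otimes\CC$ lies in $\fY$, which by \eqref{eq:between} gives $\bd=\fY$.

If $s\ge3$, then $\fm^2\cap(0:\fm^2)$ is isotropic of dimension $k_3+1$, so $k_3\le3$. For $\deg g\ge2$ and a new variable $y$, the family $g+t^{-2}(\exp(ty)-1-ty)$ presents $\Ap(g+y^2/2)$ as a limit of $\Ap(g)\times\CC$, cf.~\cite[Section 5]{CJN}. We apply this repeatedly to \eqref{eq:squares}, or to a sum of squares if $s=2$. It remains to treat a nonreduced local Gorenstein subscheme of $\AAA^3$, with coordinates $\alpha_1,\alpha_2,\alpha_3$.

By \cite{BE} its ideal is generated by the submaximal Pfaffians of a skew matrix $M$ of odd size with $M(0)=0$, and perturbations of $M$ give flat deformations. Choose coordinates so that the $\alpha_3$-axis is tangent to the scheme. The skew form $\frac{\partial M}{\partial\alpha_3}(0)$ is zero if $M$ has size three, and it has a three dimensional isotropic subspace in any case. So we may assume that the upper left $3\times3$ block of $M$ has entries in $J=(\alpha_1,\alpha_2,\alpha_3^2)$.

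Let $N$ be skew and block diagonal, with one block having entries $\alpha_1,\alpha_2,\alpha_3^2$ and the other constant and invertible. For general $t$, the Pfaffian ideal of $M+tN$ at the origin is generated by the three entries of a Schur complement, and equals $J$. The other components of the deformed scheme are Gorenstein subschemes of $\AAA^3$, hence smoothable \cite[Section 2.4]{CJN}. Thus the scheme lies in $\fY$.

Now let $w=1$, and let $Z_j\in\SSP(f)$ converge in the Hilbert scheme. Consider the algebras of operators on $V$ that are diagonal in the corresponding orthogonal bases. A subsequence converges to an $n$-dimensional commutative algebra $\mathcal A$ of self-adjoint operators with real eigenvalues. It suffices to find $v\in V$ with zero annihilator in $\mathcal A$. Indeed, then $V\simeq\mathcal A$ embeds $\Spec\mathcal A$ as a spanning subscheme, which is the limit of the $Z_j$.

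We may work in one generalized eigenspace, on which the maximal ideal $\fm$ acts nontrivially. Take $0\ne u\in\fm V$ with $\fm u=0$. Then $u$ is isotropic and $u^\perp/u$ is definite, so $\fm u^\perp\subset\RR u$. Choose $v\notin u^\perp$. If $\phi\in\fm$ kills $v$, then $\phi u^\perp\subset\RR u\cap v^\perp=0$, so $\phi=0$.

\subsection{Sixteen and Seventeen Variables}
Let $H\subset\Hilb_{16}(\AAA^7)$ consist of the smoothable schemes with barycenter $0$. Call a cubic form $F$ in seven variables \emph{concise} if its partial derivatives are independent, and put $Z_F=\Spec\Ap(F)\in H$. Every local Gorenstein algebra with Hilbert function $(1,7,7,1)$ is isomorphic to $\Ap(F)$, where $F$ is the leading form of its dual generator \cite{ER}. This also holds over $\RR$, since the lower terms are removed by solving linear equations.

A monomial basis of $\Ap(F)$ defines a real affine chart of $H$ around $Z_F$. Its coordinates $u_+,u_0,u_-$ have positive, zero and negative weights for the dilations $Z\mapsto tZ$. We have $u_+=0$ on $\fZ$, since a general point of $\fZ$ has a limit in the chart as $t\to\infty$. At reduced schemes $u_+\ne0$. Put
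$$\Lambda_F=\{Z\in H\setminus\{Z_F\}:\lim_{t\to0}tZ=Z_F\}=\{u_+\ne0,\ u_0=u_0(Z_F),\ u_-=0\}.$$
The limit is defined by the top degree forms of the ideal of $Z$. So it equals $Z_F$ exactly when $\mathcal O(Z)$ has a functional whose moments of order at most two vanish and whose third moment is $F$. This functional is unique and nondegenerate. For reduced $Z$ it is a system of nonzero weights. Normalizing $u_+$ by a dilation gives the following property.
\begin{itemize}
\item[$(*)$] If reduced schemes $Z_j\in H$ converge to $Z_F$, then for suitable real $t_j\to\infty$ a subsequence of $t_jZ_j$ converges to a point of $\Lambda_F$.
\end{itemize}

\begin{lemma}\label{lem:unique}
If $Z_F\notin\fY$, then $\Lambda_F$ is a single free $\CC^*$-orbit of reduced schemes. Moreover $F$ is not of the form $F'(x_1,\dots,x_6)+x_7^3$.
\end{lemma}
\begin{proof}
The set $\Lambda_F$ is nonempty by $(*)$. It misses $\fY$ and $\fZ$, so by \eqref{eq:VNSP} its members are reduced. The discriminant thus vanishes on the cone $\Lambda_F\cup\{Z_F\}$ only at the vertex. Hence $\Lambda_F$ has finitely many orbits.

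For general $F$ the variety $H$ is smooth at $Z_F$, and $u_+$ vanishes on a divisor through this point. So the tangent space has only one positive weight. Then $\Lambda_F\cup\{Z_F\}$ is a line transversal to $\fZ$, and $\Lambda_F$ is one orbit.

Return to the given $F$. The weighted sets of $16$ points with barycenter $0$ and vanishing moments of order at most two form a variety of local dimension at least $128-7-36=85$. The third moment maps it to $\CC^{84}$, with a one dimensional fiber over $F$. The map is therefore open along this fiber. Two orbits in $\Lambda_F$ would give two orbits for a general nearby cubic. So there is only one; let $Z$ be a point of it.

We make two observations. First, if $\gamma\in GL_7$ of finite order preserves $Z$, the number of its fixed points in $Z$ equals its trace on $\Ap(F)$. Second, two distinct points of a line with nonzero weights can be moved on that line, changing the weights, to realize any nearby moments of order at most three.

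Suppose a scalar $z\ne1$ preserves $Z$. It is a root of unity with $1+7z+7z^2+z^3\in\{0,1\}$, so $z=-1$ and $Z=\{\pm p_1,\dots,\pm p_8\}$. Change the zeroth moments of the pairs $\pm p_1$ and $\pm p_2$ by $\epsilon$ and $-\epsilon$, keeping their other moments and the remaining points. After recentering we obtain infinitely many orbits in $\Lambda_F$, a contradiction. So the orbit is free.

Finally let $F=F'+x_7^3$ and $\gamma={\rm diag}(1,\dots,1,\zeta)$, with $\zeta$ a primitive cube root of unity. By uniqueness $z\gamma$ preserves $Z$ for some scalar $z$, and by freeness $z^3=1$. The trace $2+2\,{\rm Re}(z(6+\zeta))$ is negative unless $z=1$. Hence $\gamma$ preserves $Z$, which thus contains three collinear points. We can move one of them along the line and compensate with the other two. This again contradicts finiteness.
\end{proof}

For $n\ge16$, let $\fZ^\circ\subset\fZ\setminus\fY$ be the set of those schemes that are disjoint unions of a $(1,7,7,1)$ scheme and reduced points. It contains a dense open subset of $\fZ$.

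\begin{lemma}\label{lem:closure}
For $n=16,17$ we have $\fZ\setminus\fY=\fZ^\circ$.
\end{lemma}
\begin{proof}
Let $n=16$. A point of $\fZ$ is local with $\fm^4=0$. By \eqref{eq:squares} and \cite{ER} its algebra is $\Ap(F_b+\sum_{i=1}^{7-b}y_iz_i)$, with $F_b$ a concise cubic in $b\geq0$ other variables. Adding $t\sum y_i^3$ preserves the length and gives the algebra $\Ap(F_b+t\sum y_i^3)$. If $b<7$, this lies in $\fY$ by Lemma \ref{lem:unique}, and so does its limit.

Let $n=17$. A nonlocal point of $\fZ$ is a limit of length $16$ together with a reduced point, so the previous case applies. Suppose that $Z\in\fZ\setminus\fY$ is local. Take a neighborhood $U$ of $Z$ in the smoothable component of $\Hilb_{17}(\AAA^e)$, disjoint from $\fY$, on which the universal algebra has a nondegenerate functional $\lambda$. Let $\tilde U$ be the normalization of $U$ in the cover that orders the points. It carries regular maps $p_1,\dots,p_{17}$ to $\AAA^e$, and generically $\lambda=\sum\omega_i^{-1}{\rm ev}_{p_i}$. Here $\omega_i$ is the value at $p_i$ of the element $\omega$ defined by ${\rm Tr}(\cdot)=\lambda(\omega\,\cdot)$. So $\omega_i$ is regular, and it vanishes exactly where the scheme is nonreduced at $p_i$. It is the anti-polar of \cite[Proposition 2.6]{MM}.

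The preimage of $\fZ$ is a union of divisors $D_j$, where on $D_j$ all points other than $p_j$ coincide. By Lemma \ref{lem:unique} and its proof, a transversal arc at a general point of $\fZ$ dilates sixteen points by $t$ and multiplies their weights by $t^{-3}$. Thus the cover is unramified there, and ${\rm div}(\omega_i)=3\sum_{j\ne i}D_j$. By normality $s_j=\omega_j^{-16}\prod_i\omega_i$ is a regular function with divisor $48D_j$. Likewise, the $48$-th power of each coordinate of $p_i-p_k$ is divisible by $\prod_{j\ne i,k}s_j$.

Over a local scheme all $\omega_i$ vanish, so at least two of the $s_j$ do. Conversely, $D_j\cap D_k$ consists of local schemes for $j\neq k$. Hence the local schemes have codimension at most two in $U$. By Proposition \ref{prop:dim} one of them has $\fm^4\ne0$.

Take an arc in $\tilde U$ through it, with reduced general member. Put $v_j={\rm ord}(s_j)/48$ and $v=\sum v_j$, and let $v_k$ be the smallest of the $v_j$. For a quartic form $\phi$ and $i\ne k$,
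$${\rm ord}\big(\omega_i^{-1}\phi(p_i-p_k)\big)\ge4(v-v_i-v_k)-3(v-v_i)=v-v_i-4v_k.$$
This is positive. If $v_k=0$, it is because two of the $v_j$ are positive; otherwise it is because $v-v_i\ge16v_k$. So in the limit $\lambda(\fm^4)=0$, which gives $\fm^4=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:notwall}
For $n\ge16$, the set $\fZ^\circ$ contains no boundary points.
\end{lemma}
\begin{proof}
The reduced part deforms without changing its number of real points. So it suffices to consider a real $Z_F\notin\fY$ in $H$. The free orbit $\Lambda_F$ is stable under conjugation, hence its real points form one nonempty $\RR^*$-orbit. Therefore $Z_F$ is a limit of real reduced schemes. By $(*)$, all real reduced schemes near $Z_F$ have the same number of real points.

By \eqref{eq:VNSP} and Lemma \ref{lem:closure}, the nonreduced real schemes near $Z_F$ also lie in $\fZ^\circ$. They too are limits of real reduced schemes. So a real neighborhood of $Z_F$ either lies in the closure of the reduced schemes with all points real, or misses that closure.
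\end{proof}

By Lemma \ref{lem:notwall}, $\fZ\not\subset\bd$ for all $n\ge16$. This completes statement 1. Together with Lemma \ref{lem:closure}, \eqref{eq:between} and \eqref{eq:VNSP}, it also completes statement 2.

\subsection{Large Index}\label{sec:large}
Fix a prime $q\ge19$ and put
$$a=q-1,\qquad r=q^2,\qquad c=r-\tbinom{a+2}{2}=\tbinom q2,\qquad e=a+c.$$
Let $\Gamma\subset\AAA^a$ consist of $r$ general real points. Let $E=\CC^r$ be its algebra, with the pairing $\langle u,v\rangle=\sum u_iv_i$. Let $L\subset E$ be the space of affine linear functions, and let $Y=(L^2)^\perp$. Then $\dim Y=c$ and $L^3=E$. For $\theta\in E^a$ and a polynomial $p$, write $dp(\theta)=\sum_\alpha\theta_\alpha\,\partial_\alpha p|_\Gamma\in E$.

\begin{lemma}\label{lem:general}
The following statements hold.
\begin{enumerate}
\itemsep0em
\item[(a)] If $\eta:Y\to E$ is linear and $y\,\eta(y)\perp L$ for all $y\in Y$, then $\eta(Y)\subset L$.
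\item[(b)] The $\theta\in E^a$ such that $dp(\theta)\in L^2$ for all cubics $p$ vanishing on $\Gamma$ form a space of dimension at most $a+1$.
\item[(c)] The first order neighborhoods of the points of $\Gamma$ impose independent conditions on quartics.
\item[(d)] We have $(LY)^\perp=L$ and $Y^3=E$.
\item[(e)] If $\eta:Y\to L$ is linear and $y\,\eta(y)\in Y$ for all $y\in Y$, then $\eta(Y)$ consists of constants.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (a) and (b) are proved in Appendix \ref{app:parabola}. Part (c) is the Alexander--Hirschowitz theorem \cite{AH}, as $q^3\le\binom{q+3}4$ and $a>4$. The first equality in (d) follows by applying (a) to maps of rank one.

For any $c-1$ points of $\Gamma$, the $y\in Y$ vanishing on them form a line, and the nonzero ones vanish nowhere else. Such elements span $Y$. As $3(c-1)\ge r-1$, a product of three of them can be supported at any single point, so $Y^3=E$. In (e), for such a $y$ the product $y\,\eta(y)$ must be a multiple of $y$. Hence $\eta(y)$ is constant.
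\end{proof}

We now double the points of $\Gamma$. Let $\mathcal P$ be the affine space, of dimension $2r(e+1)$, of tuples
$$z=(\delta,\mu,\xi,\xi',\eta,\eta')\in E\times E\times E^a\times E^a\times E^c\times E^c.$$
To $z$ we attach an algebra, a functional and $e$ elements:
$$E_z=E[\epsilon]/(\epsilon^2-\delta),\qquad\lambda_z(u+\epsilon v)=\langle\mu,u\rangle+\langle1,v\rangle,$$
$$x_\alpha=\xi_\alpha+\epsilon\xi'_\alpha,\qquad y_\beta=\eta_\beta+\epsilon\eta'_\beta.$$
The moments of order $d$ are the coefficients of the form
$$\Psi_d(z)=\tfrac1{d!}\,\lambda_z\Big(\big(\textstyle\sum\mathsf x_\alpha x_\alpha+\sum\mathsf y_\beta y_\beta\big)^d\Big)$$
in variables $\mathsf x,\mathsf y$. Let $z_0$ be the point where $\xi$ are the coordinates of $\Gamma$, the $\eta'_\beta$ are a real basis of $Y$, and $\delta,\mu,\xi',\eta$ vanish. It lies on the scheme $\mathcal G=\{\Psi_0=\dots=\Psi_3=0\}$.

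\begin{lemma}\label{lem:moments}
At $z_0$ the map $(\Psi_0,\Psi_1,\Psi_2)$ is a submersion, $\mathcal G$ is smooth, and the differential of $\Psi_4|_{\mathcal G}$ has kernel of dimension at most $e+1$. Moreover $\dim\Ap(\Psi_4(z_0))=2r$.
\end{lemma}
\begin{proof}
For a polynomial $p$ in the $x_\alpha$, the differentials of the moments at $z_0$ are
\begin{align}
d\lambda(p)&=\langle\dot\mu,p\rangle+\langle1,dp(\dot\xi')\rangle,\label{m0}\\
d\lambda(y_\beta p)&=\langle\dot\eta'_\beta,p\rangle+\langle\eta'_\beta,dp(\dot\xi)\rangle,\label{m1}\\
d\lambda(y_\beta y_\gamma p)&=\langle\dot\eta_\beta\eta'_\gamma+\dot\eta_\gamma\eta'_\beta,p\rangle,\label{m2}\\
d\lambda(y_\beta y_\gamma y_\kappa p)&=\langle\dot\delta\,\eta'_\beta\eta'_\gamma\eta'_\kappa,p\rangle.\label{m3}
\end{align}
The four lines involve disjoint sets of variables. No quadric vanishes on $\Gamma$, so no cubic is singular along $\Gamma$. Thus, as $p$ runs through monomials, the forms \eqref{m0} with $\deg p\le3$ and \eqref{m1} with $\deg p\le2$ are independent. So are the forms \eqref{m2} with $p=1$ and $\beta\le\gamma$. This gives the first claim.

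On $\{\delta=\eta=0\}$ the moments of degree at least two in $y$ vanish identically. By the same independence, $\mathcal G_1=\mathcal G\cap\{\delta=\eta=0\}$ is smooth at $z_0$. A tangent vector to $\mathcal G$ has $\dot\delta=0$ by \eqref{m3} and (d), and $\dot\eta_\beta\in L$ by \eqref{m2} and (a). The substitutions $y_\beta\mapsto y_\beta+l_\beta(x)$, with $l_\beta$ affine linear, preserve $\mathcal G$. They define a map $\mathcal G_1\times L^c\to\mathcal G$ that is bijective on Zariski tangent spaces at $(z_0,0)$. Hence $\mathcal G$ is smooth at $z_0$.

Suppose a tangent vector to $\mathcal G$ is killed by $d\Psi_4$. By \eqref{m0} and (c), $\dot\mu=\dot\xi'=0$. By \eqref{m2} and (e), the $\dot\eta_\beta$ are constants. By \eqref{m1} and (b), $\dot\xi$ lies in a space of dimension at most $a+1$. It determines $\dot\eta'$, because $L^3=E$. The kernel has dimension at most $c+a+1=e+1$.

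Finally, $\Psi_4(z_0)=\sum\mathsf y_\beta F_\beta(\mathsf x)$, where $F_\beta=\frac16\langle\eta'_\beta,(\sum\mathsf x_\alpha\xi_\alpha)^3\rangle$. The $F_\beta$ are independent, as $L^3=E$. A quadratic form annihilating all of them restricts on $\Gamma$ to an element of $(LY)^\perp=L$, so it is zero. Counting derivatives of degree zero and one in $\mathsf y$ gives the Hilbert function $(1,e,a(a+1),e,1)$. Its sum is $2r$.
\end{proof}

\begin{proof}[Proof of statement 3]
Choose a real $z\in\mathcal G$ near $z_0$, and real forms $g_0,g_1,g_2$ of degrees $0,1,2$. Choose a real tangent vector $v$ to $\mathcal P$ at $z$, killed by $d\Psi_0,d\Psi_1,d\Psi_2$, with all $\dot\delta_i>0$. Such vectors exist at $z_0$, hence nearby. By the submersion property there is a real analytic arc $z(t)$ with
$$z(0)=z,\qquad z'(0)=v,\qquad\Psi_d(z(t))=t^{4-d}g_d\quad(d\le2).$$
The functional $\phi\mapsto t^{-4}\lambda_{z(t)}(\phi(tx,ty))$ corresponds to the series $G_t=\sum_dt^{d-4}\Psi_d(z(t))$. As $t\to0$ it converges to
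$$g=\Psi_4(z)+d\Psi_3(v)+g_2+g_1+g_0.$$

The algebra $\Ap(G_t)$ is a quotient of a subalgebra of $E_{z(t)}$, so it has length at most $2r$. On the other hand $\dim\Ap(g)\ge\dim\Ap(\Psi_4(z))\ge2r$, by Lemma \ref{lem:moments} and semicontinuity. Hence $\Ap(G_t)\simeq E_{z(t)}$ for small $t\neq0$, and these algebras converge to the local algebra $\Ap(g)$ of length $2r$.

The proof of Lemma \ref{lem:moments} shows that $\delta=0$ on $\mathcal G$ near $z_0$. Thus $\delta_i(t)=t\dot\delta_i+O(t^2)$. As a real algebra, $E_{z(t)}$ is therefore $\RR^{2r}$ for small $t>0$ and $\CC^r$ for small $t<0$. The latter shows that the form on $\Ap(g)$ has signature $(r,r)$.

It remains to count the real polynomials $g$ obtained in this way. Their quartic parts fill a set of dimension at least $\dim\mathcal G-e-1$. For fixed $z$, the lower parts fill a set whose dimension is the rank of $d(\Psi_0,\dots,\Psi_3)$. As $\mathcal G$ is smooth, this rank is $\dim\mathcal P-\dim\mathcal G$. So the $g$ form a semialgebraic set of dimension at least $2r(e+1)-e-1$. Those with a given annihilator lie in a space of dimension $2r$, and translations add $e$ parameters. We obtain a semialgebraic set of local schemes of dimension at least $2re-1$ in the smoothable component of $\Hilb_{2r}(\AAA^e)$, which has dimension $2re$.

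Since $w\ge r$, we can add $n-2r$ real points with suitable signs to reach the signature of $f$. This gives a set of boundary points of real dimension at least $\dim X-1$. Its Zariski closure contains the required divisor.
\end{proof}

\begin{remark}
The construction also disproves the conjecture of Stevens \cite[Introduction]{Ste} that generic curve singularities have only smooth branches. By the dimension count we may choose $g$ with $\Spec\Ap(g)\notin\fY$. The total space of the complexified arc is a reduced Gorenstein curve germ $C$, and $t:C\to\CC$ has nontrivial monodromy. Suppose that a small deformation of $C$ has only smooth branches. After a general small perturbation, $t$ is unramified on each branch at the singular points, so it must ramify at a smooth point. The fiber through that point lies in $\fY$ and is close to $\Spec\Ap(g)$, which is impossible.
\end{remark}

\section{Appendix}
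\subsection{Local Algebras of Length at Most Seventeen}\label{app:dim}
We prove Proposition \ref{prop:dim}. The case $h=(1,1)$ is clear, so let $s\ge2$. In this subsection $n\le17$ is the length of the local algebra. Fix the decomposition $(\Delta_a)$ and put $\mu_d=\sum_{i\ge d}h_i$. Let $\mathcal F$ be the set of dual generators in $e$ variables with this decomposition. Then $\sigma=\dim\mathcal F-n+e-ne$.

\subsubsection{A General Bound}
Let $W=\bigoplus_{d\le s}\CC[x_1,\dots,x_{k_d}]_d$. By the standard form theorem, $\mathcal F$ is swept out from $\mathcal F\cap W$ by automorphisms of the power series ring of differential operators. For $g\in\mathcal F\cap W$ with annihilator $I$, the tangent space to the orbit is $\sum_ix_i\,\fm g$. Every tangent vector to $\mathcal F$ at $g$ is annihilated by $I^2$, because the form $(\phi\psi g)(0)$ has constant rank and kernel $I$. By generic smoothness, for some such $g$,
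$$\dim\mathcal F\le\dim\Big(\big(W\cap(I^2)^\perp\big)+\sum_ix_i\,\fm g\Big).$$

If $k_{d+1}<i\le k_d$ and $g'\in\fm g$ has degree less than $d$, then $x_ig'\in W$. These $g'$ have codimension $\mu_d-1$ in $\fm g$. For each $d$, let $\bar I$ be the image of the ideal of lowest degree forms of $I$ in the polynomial ring in the first $k_d$ operators. Then $\bar I_j$ has codimension at most $h_j$. Let $c_d$ be the codimension of $(\bar I^2)_d$. Passing to leading forms gives $\dim(W\cap(I^2)^\perp)\le\sum c_d$. Hence
$$\dim\mathcal F\le\sum_{d=0}^sc_d+\sum_{d=2}^s(k_d-k_{d+1})(\mu_d-1).$$
The last sum equals $e(n-2-e)-\sum_{d=3}^sk_dh_{d-1}$, and $c_0+c_1+c_2=\binom{e+2}2$. We obtain
\begin{equation}\label{eq:bound}
\sigma\le-1-\binom{e+1}2+\sum_{d=3}^sU_d,\qquad U_d=c_d-(k_d+1)h_{d-1}.
\end{equation}
This settles $s=2$. For $s\ge3$ put $b=k_3$, $k=k_4$ and $\tau=\sum_{d\ge5}U_d$, with $U_d=0$ for $d>s$. Then
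\begin{equation}\label{eq:bound2}
\sigma\le\binom{b+1}3-1-(b+1)h_2+U_4+\tau,
\end{equation}
and we may subtract a further $b+1$ if $e>b$.

To bound $c_d$ we use two inequalities. For nonzero spaces of forms, $\dim QQ'\ge\dim Q+\dim Q'-1$. For a space of quadrics with $\dim Q>\binom j2$,
\begin{equation}\label{eq:freiman}
\dim Q^2\ge j\dim Q-\tbinom j2.
\end{equation}
Indeed, the generic initial space of $Q$ is strongly stable, so its exponent vectors span an affine space of dimension at least $j-1$. Now \eqref{eq:freiman} follows from Freiman's lemma on sumsets \cite[Section 5.2]{TV}.

\subsubsection{Restrictions on the Hilbert Function}
By symmetry $h_{s-1}=k_s$. For $3\le d<s$, the partial sum $H=\sum_{a<s-d}\Delta_a$ satisfies $H(d)=h_d$ and $h_{d-1}=k_d-k_{d+1}+H(d-1)$. Macaulay's growth theorem gives $H(d-1)\ge\min(h_d,d)$. By descending induction $h_{d-1}\ge\min(k_d,d)$.

If $k_5\ge4$, then $n\le17$ forces $h=(1,4,3,4,4,1)$. Then $\Delta_0(3)=\Delta_0(2)\le3$ and $\Delta_0(4)=4$, against Macaulay's theorem. So $k_5\le3$, and the same induction gives $h_{d-1}\ge k_d$ for $d\ge4$. Macaulay's theorem for $H(2)$ further gives $h_2\ge b$ if $k\le3$, and $h_2\ge b-1$ if $k=4,5$. If $k\ge6$, it gives $h_2\ge5$ and $n\ge19$, which is excluded.

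\subsubsection{Degrees at Least Five}
If $k_5=3$ and $h_2\ge6$, then $h=(1,3,6,3,3,1)$, and \eqref{eq:bound} with $c_4\le15$, $c_5\le21$ gives $\sigma\le-9$. In all other cases we claim that
\begin{equation}\label{eq:tau}
\tau\le3,\qquad\text{and }\ \tau\le0\ \text{ if }\mu_4\le3.
\end{equation}
If $k_d=1$, then $U_d\le-1$. If $k_d=2$, then $U_d\le d-5$. This gives the second claim, since $\mu_4\le3$ forces $k_5\le2$ and $k_6\le1$.

Let $k_5\le2$. If $h_3\le3$, then for $k_d=2$ the ideal $\bar I$ contains a nonzero cubic, so $c_d\le6$ and $\tau\le0$. If $h_3\ge4$, the length forces $k_8\le1$, so $\tau\le0+1+2$.

Let $k_5=3$ and $h_2\le5$. The length gives $h_2+h_3+\mu_5\le10$. The product $\bar I_2\bar I_3$ shows that $c_5\le6+h_2+h_3$, so $U_5\le4-\mu_5$. This suffices if $k_6\le1$. If $k_6=2$, then $U_5\le1$, $U_6\le1$ and $k_7\le1$. If $k_6=3$, then $h=(1,3,3,3,3,3,1)$ and $U_5\le0$, while $\bar I_2\bar I_4$ gives $c_6\le14$ and $U_6\le2$. This proves \eqref{eq:tau}.

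\subsubsection{The Cases}
When $h_2\ge b$, the first three terms of \eqref{eq:bound2} sum to at most
$$-3,\ -6,\ -9,\ -11,\ -11,\ -8,\ -1\qquad\text{for }b=1,\dots,7.$$
\begin{itemize}
\item $k\le1$. Here $b\le7$ and $U_d\le-1$ for $4\le d\le s$. So $\sigma\le-3$ unless $e=b=7$ and $s\le4$. This leaves $(1,7,7,1)$ and $(1,7,7,1,1)$, with the stated bounds.
\item $k=2$. Here $2\le b\le6$ and $U_4\le-1$, so $\sigma\le-6-1+3$.
\item $k=3$. Here $3\le b\le6$ and $U_4\le3$. For $b\le5$ we get $\sigma\le-9+3+3$. For $b=6$ we have $s=4$, so $\sigma\le-8+3$.
\item $k=4$. If $b\ge6$, then $h=(1,6,5,4,1)$ and $\Delta_0=(1,4,3,4,1)$, which Gotzmann persistence excludes \cite[Section 2.5]{CJN}. So $b\le5$ and $h_2\le7$. By \eqref{eq:freiman}, $\dim Q^2\ge3\dim Q-4$ whenever $\dim Q\ge3$. Hence $c_4\le9+3h_2$ and $U_4\le3h_2-11$. For $b=4$ we get $\sigma\le1-2h_2\le-5$. For $b=5$ we have $\mu_4\le3$, so $\sigma\le8-3h_2\le-4$.
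\item $k=5$. Here $b=5$, $h_2\in\{4,5\}$ and $\mu_4\le2$. By \eqref{eq:freiman} with $j=4$ we have $c_4\le16+4h_2$. So $U_4\le4h_2-14$ and $\sigma\le5-2h_2\le-3$.
\end{itemize}
This proves Proposition \ref{prop:dim}.\qed

\subsection{A Parabola over a Finite Field}\label{app:parabola}
We prove parts (a) and (b) of Lemma \ref{lem:general}. Both are open conditions among configurations with $\dim L^2=\binom{q+1}2$ and $L^3=E$. So one complex configuration suffices.

Let $K=\FF_q^2$, $s(t)=(t,t^2)$ and $S=s(\FF_q)$. Take $E=\CC[K]\simeq\CC^r$, with basis $[u]$ for $u\in K$, and take $[s(t)]$, $t\ne0$, as the coordinate functions. Up to a common factor, $\langle[u],[v]\rangle$ is $1$ if $u+v=0$ and $0$ otherwise. We use the following facts.
\begin{itemize}
\item The complement of $S+S$ is $T=\{u:2u_2-u_1^2\text{ is a nonsquare}\}$. So $\dim L^2=\binom{q+1}2$, and $Y$ has the basis $[-u]$, $u\in T$.
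\item If $v\notin S$, then $v+s(t)\in T$ for $(q\pm1)/2$ values of $t$. Indeed, the condition says that $(t-v_1)^2+2(v_2-v_1^2)$ is a nonsquare.
\item The fibers of $(t_1,t_2,t_3)\mapsto\sum s(t_i)$ are level sets of a nondegenerate binary quadratic form. Each has at least $q-1$ elements or is a single point $(t,t,t)$. In particular $L^3=E$.
\item By the evaluation of Gauss sums, the nontrivial Fourier coefficients of the indicator function $1_S$ have modulus at most $\sqrt q$.
\end{itemize}
Both conditions are graded by $K$, so we consider solutions of a fixed degree $\gamma\in K$.

\subsubsection{Condition (a)}
Write $\eta([-u])=\eta_u[\gamma-u]$ for $u\in T$, and put $\eta_u=0$ outside $T$. Subtracting a map $Y\to L$, we may assume that $\eta_u=0$ whenever $\gamma-u\in S$. We must show that $\eta=0$.

Join $u,u'\in K$ by an edge if $u+u'\in\gamma+S$. The adjacency matrix $M$ of this graph has all eigenvalues at least $-\sqrt q$. The hypothesis says that $\eta_{u'}=-\eta_u$ for adjacent $u,u'\in T$. Every $u$ with $\eta_u\ne0$ has at least $(q-1)/2$ neighbors in $T$. Therefore
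$$-\sqrt q\,\|\eta\|^2\le\bar\eta^{\,t}M\eta\le-\tfrac{q-1}2\|\eta\|^2,$$
and $\eta=0$.

\subsubsection{Condition (b)}
Write the components of the solution as $\theta(t)[s(t)+\gamma]$, and put $\theta(0)=0$. Call a triple \emph{good} if $\gamma+\sum s(t_i)\in T$. Applying the hypothesis to cubic binomials, we see that $\Theta=\theta(t_1)+\theta(t_2)+\theta(t_3)$ is constant on each fiber consisting of good triples.

Let $J=\{t:s(t)\ne-\gamma\}$. We claim that $\theta$ is constant on $J$. This leaves a one dimensional space of solutions for each of the $q$ degrees $\gamma\in-S$, and none in other degrees, which proves (b).

Good triples lie in $J^3$. To prove the claim we may therefore drop the condition $\theta(0)=0$, and assume that $\theta$ is real, vanishes outside $J$ and has sum zero. Let $\Sigma$ be the sum of $\Theta^2$ over good triples.

Regard $\theta$ as a function on $S\subset K$. The sum of $\Theta$ over the fiber of $u$ is $3(\theta*1_S*1_S)(u)$, and $\|\theta*1_S*1_S\|\le q\|\theta\|$. Treating the one point fibers separately, we get
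$$\Sigma\le\Big(\frac{9q^2}{q-1}+9\Big)\|\theta\|^2.$$

Let $N(t,t')$ be the number of good triples that begin with $t,t'$. Fix $t\in J$. The nonzero element $\gamma+s(t)$ is a difference of two elements of $S$ in at most one way. So $N(t,t')=(q\pm1)/2$, except for at most one $t'$, where it is zero. The row of $N$ indexed by $t$ thus has sum at least $(q-1)^2/2$. The symmetric matrix $(N(t,t')-q/2)$ on $J\times J$ has absolute row sums at most $q$. Since $\theta$ has sum zero,
$$\Sigma=3\sum_{t,t'}N(t,t')\theta(t)^2+6\sum_{t,t'}N(t,t')\theta(t)\theta(t')\ge\Big(\tfrac32(q-1)^2-6q\Big)\|\theta\|^2.$$
For $q\ge19$ the two estimates force $\theta=0$.\qed

\end{document}
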